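# Murphy's Law for Limits of Tangent Hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex variety with an isolated singular point, and $F$ the set of limits of tangent hyperplanes at that point. Enlarging the ambient space replaces $F$ by a cone over it, so $F$ is an invariant of the singularity up to cones. Kleiman and Thorup proved that $F$ is a hypersurface if $X$ is a complete intersection. We determine what $F$ can be in general: *up to cones, every nonempty proper closed subset of projective space occurs, even if the singularity is required to be rational, hence Cohen–Macaulay.* Moreover, any finitely many such subsets of one projective space occur in a single flat, topologically trivial family that satisfies Whitney's condition (a). The construction also realizes every such subset, with no cone, as the discriminant of a complete ample linear system on a smooth rational variety.

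## 1. The Theorem and Its Consequences

**(1.1)** *Introduction.* We work over $\mathbf C$, and write $\mathbf P(V)$ for the space of lines in a vector space $V$. Let $X\subset\mathbf C^N$ be a variety with an isolated singular point at $0$. Its *conormal space* $C(X)$ is the closure of the set of pairs $(x,[\eta])$ where $x$ is a smooth point of $X$ and $\eta$ is a nonzero linear form vanishing on $T_xX$. It has dimension $N-1$. Let
$$F\subset\mathbf P\big((\mathbf C^N)^*\big)$$
be its fiber over $0$. We call $F$ the *conormal fiber*.

A change of coordinates moves $F$ by a linear automorphism. An inclusion $\mathbf C^N\subset\mathbf C^{N+l}$ replaces $F$ by a cone over $F$ with linear vertex. Thus the singularity determines $F$ up to cones. The following theorem says which sets arise. It is proved in Section 2.

**Theorem.** *Let $V$ be a vector space of dimension $n+1$, let $\Sigma$ be a nonempty proper closed subset of $\mathbf P(V)$, and let $\widehat\Sigma\subset V$ be its affine cone.*

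(1) *There exist a variety $X\subset\mathbf C^N$, whose only singular point is a rational singularity at $0$, and a decomposition $(\mathbf C^N)^*=V\oplus V'$ such that*
$$F=\mathbf P(\widehat\Sigma\times V').$$

(2) *There exist a smooth rational projective variety $W$, an ample line bundle $\mathcal L$ on it, and an identification $H^0(W,\mathcal L)=V$ such that $\Sigma$ is exactly the set of singular members of $|\mathcal L|$. Moreover, $H^i(W,\mathcal L^j)=0$ for $i>0$ and $j\ge0$.*

(3) *Given finitely many such subsets $\Sigma_1,\dots,\Sigma_q$ of $\mathbf P(V)$, the corresponding varieties in* (1) *may be taken to be members of one flat family over a smooth connected base. The family is smooth off a section, has a simultaneous resolution, is locally topologically trivial, and satisfies Whitney's condition* (a) *along the section.*

The study of limits of tangents goes back to Whitney [17]. Lê and Teissier [12] described $F$ as a union of dual varieties, and Teissier [15] characterized the Whitney conditions through conormal spaces. For complete intersections, $F$ is of pure codimension 1. Gaffney and Massey [5] proved this purity in the analytic setting, and Kleiman and Thorup [9, (1.1)] proved an algebraic version for submodules of free modules. It is the step that leads from constancy of Milnor numbers to Thom's condition $\mathrm A_f$; see [9, (1.7)].

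Kleiman and Thorup also showed that $F$ can be smaller, using cones over manifolds with small dual variety [9, (1.6)]. Rangachev [14] named the singularities with $\operatorname{codim}F\ge2$ *deficient conormal*, gave determinantal and Pfaffian examples, and based a numerical theory of equisingularity on them.

For a cone over a manifold, $F$ is the dual variety. So it is irreducible, and it obeys Landman's parity theorem and Zak's inequality; see [3]. Further restrictions are proved in [7] and [4]. By (1), no restriction that is stable under taking cones holds for all rational singularities. For instance, $F$ can have any number of components, of any prescribed positive codimensions. I have not found an earlier realization theorem of this kind. The name "Murphy's law" is borrowed from Vakil [16].

To prove the theorem, we contract the zero section in the dual of an ample vector bundle $\mathcal E$. If each nonzero section of $\mathcal E$ has only finitely many zeros, and some but not all have a zero, then $F$ is the cone over the set of those that do. The main work is to construct an ample bundle that has prescribed sections and *no others*, and whose symmetric powers have no higher cohomology. We do so by means of four ample line bundles on one fixed rational surface.

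**(1.2)** *Integral Dependence.* Let $\mathcal M$ be the Jacobian module of $X$ at $0$, and $\mathcal N$ the normal module. The conormal space is the Proj of the Rees algebra of $\mathcal M$; see [9, (1.5)]. So the homogeneous coordinate ring of $F$ is the reduction of the special fiber ring of $\mathcal M$. Hence (1) yields this:

*Let $Q$ be a reduced standard graded $\mathbf C$-algebra of positive dimension. Then some polynomial ring over $Q$ is the reduced special fiber ring of the Jacobian module of an isolated rational singularity.*

Indeed, take for $\Sigma$ the set $\operatorname{Proj}Q$, placed in a hyperplane of $\mathbf P(V)$.

If $\Sigma$ has codimension at least 2, then $\mathcal N$ is integrally dependent on $\mathcal M$ by [9, (1.1)(1)(b)]. Thus every closed set of codimension at least 2 comes from a deficient conormal rational singularity.

**(1.3)** *Equisingularity Theory.* The general polar variety of dimension $j$ is the image in $X$ of $C(X)\cap(X\times\Lambda)$, where $\Lambda$ is a general $j$-plane of hyperplanes. It passes through $0$ if and only if $j\ge\operatorname{codim}F$. So the polar multiplicities determine $\operatorname{codim}F$, and this number is constant in a Whitney equisingular family [15].

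Part (3) shows that condition (b) cannot be omitted here. Take $\Sigma_1$ to be a hypersurface and $\Sigma_2$ a point. Then $\operatorname{codim}F$ takes both values $1$ and $n$ in a family that is flat and topologically trivial and satisfies (a). In particular, *the deficient conormal property is not a topological invariant of rational singularities.*

**(1.4)** *Projective Geometry.* If $\mathcal L$ is very ample on a smooth variety, then the singular members of $|\mathcal L|$ form the dual variety. It is irreducible, and its dimension is determined by Chern numbers. If $\mathcal L$ is ample and generated by its sections, then the discriminant can be reducible; Lanteri, Palleschi and Sommese [11] studied its structure. Part (2) shows that ampleness alone imposes no condition on the discriminant, even for complete systems without higher cohomology. Our systems have base points.

**(1.5)** *What Remains Open.* The varieties constructed here have large dimension, and they are not $\mathbf Q$-Gorenstein; see (2.8). I do not know which sets $F$ occur for Gorenstein singularities. I do not even know whether $\operatorname{codim}F$ is bounded for them; it is 5 for the cone over the spinor tenfold. Nor does the theorem settle the classification of manifolds with small dual variety, which is the very ample case.

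## 2. Proof of the Theorem

**(2.1)** *Preliminaries.* Let $J$ be the ideal sheaf of a finite subscheme of $\mathbf P^2$, and $a\ge1$. Then $J$ is $a$-regular if and only if $H^1(J(a-1))=0$. In that case, for $k\ge a$, the sheaf $J(k)$ is generated by its sections and has no higher cohomology [13, §1.8]. Every ideal containing $J$ is then $a$-regular too.

If $J'$ is another such ideal and is $b$-regular, then $JJ'$ is $(a+b)$-regular. Indeed, $J$ has a presentation
$$\mathcal O(-a-1)^{k'}\to\mathcal O(-a)^k\to J\to0.$$
Tensor it with $J'(a+b-1)$, and use $H^1(J'(b-1))=H^2(J'(b-2))=0$. We obtain $H^1(J\otimes J'(a+b-1))=0$. Finally, $J\otimes J'\to JJ'$ is surjective with kernel of finite length.

We use two classical theorems about general points.

- *General position* [2, p. 109]: a general hyperplane section of an irreducible nondegenerate curve in $\mathbf P^{r+1}$ is reduced, and any $r+1$ of its points are linearly independent.
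- *Interpolation* [1]: if $e\ge5$ and $3r\le\binom{e+2}2$, then $r$ general double points of $\mathbf P^2$ impose independent conditions on the forms of degree $e$.

The next lemma constructs the auxiliary surface. That blowups of the plane at many points carry ample line bundles with few sections is well known; see [18].

**(2.2) Lemma.** *There exist a smooth projective rational surface $S$, containing a $(-1)$-curve $E_1$, and ample line bundles $A_1,A_2,A_3,D$ on $S$ with the following properties.*

(a) *Each $A_i$ has no higher cohomology, and $H^0(A_i)=\mathbf Ca_i$ with $a_i\ne0$. The three sections $a_i$ have no common zero. The set $\Phi:=\{a_1=a_2=0\}$ is finite and nonempty.*

(b) *$H^0(D)=H^2(D)=0$, and $H^1(D)=\mathbf C\varepsilon$ with $\varepsilon\ne0$.*

(c) *There are classes $e_i\in H^1(D\otimes A_i^{-1})$ with $e_ia_i=\varepsilon$.*

(d) *A tensor product of two or more of the four bundles, with repetitions allowed, has no higher cohomology.*

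Indeed, set
$$r:=\binom{102}2-3=5148.$$
Blow up $r$ general points $p_1,\dots,p_r$ of $\mathbf P^2$ to obtain $S$. Let $E_i$ be the exceptional curves, and $H$ the pullback of a line. Set
$$L:=\mathcal O\Big(100H-\sum E_i\Big),\qquad A_i:=L(-E_i)\ \ (i=1,2,3),\qquad D:=L(-E_4-E_5).$$

*First, $L$ is generated by its sections, $h^0(L)=3$, and $L$ has no higher cohomology.* Embed the plane in $\mathbf P^{r+2}$ by the forms of degree 100. By the general position theorem, a general $r$-plane meets the image in a reduced set, any $r+1$ points of which are independent. So any $r$ of these points span an $(r-1)$-plane that meets the image, as a scheme, in just those $r$ points.

The pairs formed by an independent $r$-tuple of points of the image and an $r$-plane containing it make up an irreducible variety. Hence a general $r$-tuple has the same property. Therefore the forms of degree 100 through the $p_i$ form a space of dimension 3, and they generate the ideal sheaf $I$ of the points. Since $\chi(L)=3$ and $H^2(L)=0$, the assertion follows.

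*Second, ampleness and* (d) *hold.* The ideal $I$ is 101-regular. The ideal $I^2$ is 176-regular by the interpolation theorem, because
$$3r=15444\le15576=\binom{177}2.$$
The ideal $K$ of $p_1,\dots,p_5$ is 5-regular. By (2.1), then, $IK$ is 106-regular and $(IK)^2$ is 186-regular. For $k\ge1$, we have
$$186k\le100(2k)-1\quad\text{and}\quad186k+106\le100(2k+1)-1.$$
So $(IK)^j$ is $(100j-1)$-regular for every $j\ge2$.

A product of $j\ge2$ of the bundles $L,A_i,D$ has the form $\mathcal O(100jH-\sum m_iE_i)$. Here $j\le m_i\le2j$ for $i\le5$, and $m_i=j$ for $i>5$. The ideal of the points $p_i$ with multiplicities $m_i$ contains $(IK)^j$, so is $(100j-1)$-regular. Hence (d) holds, and $(100j-1)H-\sum m_iE_i$ has no base points. Adding $H$, we obtain a class without base points and of positive degree on every curve. Such a class is ample. In particular, the squares of $L,A_i,D$ are ample, and so these bundles are ample.

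*Third, we choose sections.* The bundle $L$ defines a finite map $\varphi\colon S\to\mathbf P^2$ of degree
$$L^2=10000-r=4852<r.$$
Since $L$ is generated by its sections and has degree 1 on $E_i$, the restriction $H^0(L)\to H^0(L|E_i)$ is surjective. Let $\sigma_i$ span its kernel. Then $\sigma_i$ is an equation of the line $\varphi(E_i)$.

The $\sigma_i$ span $H^0(L)$. Otherwise the $r$ lines would have a common point, and its fiber would meet all the disjoint curves $E_i$, although it has at most 4852 points. So some three of the $\sigma_i$ are independent. For a given triple of indices, independence is an open condition on the irreducible space of general $r$-tuples, and permuting the points permutes these conditions. Hence *any three of the $\sigma_i$ are independent.*

Let $t_i$ be the canonical section of $\mathcal O(E_i)$, and write $\sigma_i=t_ia_i$ for $i=1,2,3$. The surjectivity of restriction to $E_i$ shows that $A_i$ has the cohomology stated in (a). The $a_i$ have no common zero, since $\sigma_1,\sigma_2,\sigma_3$ span $H^0(L)$. The set $\Phi$ lies in a fiber of $\varphi$, and it is nonempty as $A_1$ and $A_2$ are ample. Thus (a) holds.

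*Finally,* (b) *and* (c) *hold.* Restricting $L$ to $E_4\cup E_5$ shows that $H^2(D)=0$, and yields the exact sequence
$$0\to H^0(D)\to H^0(L)\to H^0(L|E_4)\oplus H^0(L|E_5)\xrightarrow{\ \partial\ }H^1(D)\to0.$$
Since $\sigma_4$ and $\sigma_5$ are independent, $H^0(D)=0$. So $h^1(D)=4-3=1$.

Let $\delta\in H^1(\mathcal O(-E_4-E_5))$ be the coboundary of the function equal to 1 on $E_4$ and 0 on $E_5$. Set $e_i:=\delta t_i$. Then $e_i\in H^1(D\otimes A_i^{-1})$, and
$$e_ia_i=\delta\sigma_i=\partial(\sigma_i|E_4,\,0).$$
If this class vanished, then some multiple of $\sigma_5$ would agree with $\sigma_i$ on $E_4$. So $\sigma_i,\sigma_4,\sigma_5$ would be dependent, and they are not. Rescale the $e_i$ to obtain (c). The lemma is proved.

**(2.3)** *Admissible Bundles.* Call a vector bundle on $S^m$ *admissible* if it is an iterated extension of line bundles $L_1\boxtimes\dots\boxtimes L_m$, where each $L_k$ is a nonempty tensor product of the bundles $A_1,A_2,A_3,D$. Extensions and external products of admissible bundles are admissible.

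*If $\mathcal E$ is admissible, then $\mathcal E$ is ample, and $\operatorname{Sym}^j\mathcal E$ has no higher cohomology for $j\ge2$.* Indeed, an extension of ample bundles is ample [6]. Furthermore, $\operatorname{Sym}^j\mathcal E$ is filtered by line bundles as above in which each $L_k$ has at least $j$ factors. So (2.2)(d) and the Künneth formula apply.

The next lemma lets us impose linear conditions on sections without losing ampleness.

**(2.4) Lemma.** *Let $B_0$ be a smooth projective variety. Let $P_1,P_2,P_3,R$ be vector bundles on $B_0$ with no higher cohomology, and let $u_i\colon P_i\to R$ be maps. Assume that the induced map*
$$u\colon\bigoplus H^0(P_i)\to H^0(R)$$
*is surjective. On $B_0\times S$, form the extension*
$$0\to R\boxtimes D\to\mathcal E\to\bigoplus_{i=1}^3P_i\boxtimes A_i\to0$$
*whose class has components $u_i\boxtimes e_i$.*

(a) *The bundle $\mathcal E$ has no higher cohomology. Moreover, $H^0(\mathcal E)=\operatorname{Ker}u$, where $(p_1,p_2,p_3)$ corresponds to the unique section $s$ lifting $(p_i\boxtimes a_i)_i$.*

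(b) *If $s(b,y)=0$, then $p_i(b)\otimes a_i(y)=0$ for all $i$. The converse holds if the three sections $u_ip_i$ of $R$ vanish at $b$.*

Indeed, by the Künneth formula, the only cohomology of $P_i\boxtimes A_i$ is $H^0(P_i)\otimes a_i$, in degree 0. The only cohomology of $R\boxtimes D$ is $H^0(R)\otimes\varepsilon$, in degree 1. The connecting map is $u$, because $e_ia_i=\varepsilon$. So (a) holds.

The first assertion of (b) is clear. For the converse, set $\mathcal E_b:=\mathcal E|(b\times S)$. The vector $p_i(b)$ defines a map $A_i\to P_i(b)\otimes A_i$. The obstruction to lifting this map to $\mathcal E_b$ is $(u_ip_i)(b)\otimes e_i$, which vanishes by hypothesis. Choose lifts $\lambda_i\colon A_i\to\mathcal E_b$, taking $\lambda_i=0$ if $p_i(b)=0$. Then
$$s|(b\times S)=\sum\lambda_i(a_i),$$
because the difference lies in $R(b)\otimes H^0(D)=0$. For each $i$, either $\lambda_i=0$ or $a_i(y)=0$. Hence $s(b,y)=0$.

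**(2.5)** *Prescribing Zeros.* First, apply (2.4) with $B_0$ a point, $P_i=\mathbf C$, and $R=\mathbf C^2$. Take for the $u_i$ the vectors $(1,0)$, $(0,1)$, $(-1,-1)$. We obtain an admissible bundle $T$ of rank 5 on $S$ with no higher cohomology and with $h^0(T)=1$. Its generating section lifts $(a_1,a_2,a_3)$, so has no zero.

Now let $V$ and $\Sigma$ be as in the theorem; so $n\ge1$. Set
$$B_0:=S^n\quad\text{and}\quad T_0:=T\boxtimes\dots\boxtimes T.$$
Then $T_0$ is admissible and has no higher cohomology. Moreover, $H^0(T_0)=\mathbf C\tau$, where $\tau$ has no zero.

The subvariety $E_1^n$ of $B_0$ is isomorphic to $(\mathbf P^1)^n$. Choose a finite surjective map
$$g\colon E_1^n\to\mathbf P(V);$$
for example, identify $V$ with the binary forms of degree $n$, and multiply linear forms. Set $Z:=g^{-1}\Sigma$. The tautological line defines a surjection
$$V^*\otimes\mathcal O_{B_0}\to g^*\mathcal O(1)|Z.$$
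Let $\mathcal K$ be its kernel.

Let $M$ be a power of $A_1\boxtimes\dots\boxtimes A_1$ so high that $\mathcal K\otimes M$ is generated by its sections and that $H^1\big((T_0/\mathcal O\tau)^*\otimes M\big)=0$. Let $P$ be a direct sum of enough copies of $M$ that there is a surjection $P^*\to\mathcal K$. Then $P$ is admissible and has no higher cohomology. Moreover,
$$\text{evaluation at $\tau$ is a surjection }\operatorname{Hom}(T_0,P)\to H^0(P).\tag{2.5.1}$$

Dualize the composition $P^*\to\mathcal K\subset V^*\otimes\mathcal O$. We obtain a map $V\otimes\mathcal O\to P$, that is, a linear family of sections $v_\xi$ of $P$ for $\xi\in V$. The kernel of this map at a point $b$ is dual to the fiber at $b$ of $g^*\mathcal O(1)|Z$. So it is the line $g(b)$ if $b\in Z$, and is $0$ otherwise. Thus, for $\xi\ne0$,
$$\{v_\xi=0\}=\begin{cases}g^{-1}[\xi]&\text{if }[\xi]\in\Sigma,\\ \emptyset&\text{if }[\xi]\notin\Sigma.\end{cases}\tag{2.5.2}$$
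In particular, $\xi\mapsto v_\xi$ is injective. By (2.5.1), there is a map
$$w_\Sigma\colon V\otimes T_0\to P\quad\text{with}\quad w_\Sigma(\xi\otimes\tau)=v_\xi.$$

Given finitely many sets $\Sigma_1,\dots,\Sigma_q$, we can and do use the same $M$ and $P$ for all of them.

**(2.6)** *The Ample Bundle.* For any $w\in\operatorname{Hom}(V\otimes T_0,P)$, write $v_\xi:=w(\xi\otimes\tau)$. Consider the map
$$V\oplus V\oplus H^0(P)\to H^0(P\oplus P),\qquad(\xi_1,\xi_2,p)\mapsto(v_{\xi_1}-p,\ v_{\xi_2}-p).$$
For $w=w_{\Sigma_k}$, its kernel consists of the triples $(\xi,\xi,v_\xi)$. So its image has dimension $h^0(P)+n+1$ for every $k$. Choose a subspace $U\subset H^0(P\oplus P)$ complementary to each of these $q$ images. By (2.5.1), there is a map $\gamma\colon U\otimes T_0\to P\oplus P$ with $\gamma(c\otimes\tau)=c$ for all $c\in U$.

Set
$$P_1=P_2:=V\otimes T_0,\qquad P_3:=P\oplus(U\otimes T_0),\qquad R:=P\oplus P,$$
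and
$$u_1:=(w,0),\qquad u_2:=(0,w),\qquad u_3(p,c):=\gamma(c)-(p,p).$$
Let $\Omega$ be the open subset of $\operatorname{Hom}(V\otimes T_0,P)$ where the induced map $u$ on sections is surjective. It contains every $w_{\Sigma_k}$. For $w\in\Omega$, Lemma (2.4) yields an admissible bundle $\mathcal E_w$ on
$$B:=B_0\times S=S^{n+1}.$$
The extension class is algebraic in $w$, so the $\mathcal E_w$ are the fibers of a bundle on $\Omega\times B$.

These bundles have three properties.

(i) *$\mathcal E_w$ is ample, its rank exceeds $\dim B$, and $H^i(\operatorname{Sym}^j\mathcal E_w)=0$ for $i>0$ and $j\ge0$.*

Indeed, ampleness and the case $j\ge2$ follow from (2.3). The case $j=1$ is (2.4)(a). The case $j=0$ holds as $B$ is rational. The rank is at least $2(n+1)5^n$, whereas $\dim B=2(n+1)$.

(ii) *$H^0(\mathcal E_w)=V$.*

Indeed, since $u$ is surjective, its kernel has dimension $n+1$. So the kernel consists of the triples
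$$(p_1,p_2,p_3)=\big(\xi\otimes\tau,\ \xi\otimes\tau,\ (v_\xi,0)\big)\quad\text{for }\xi\in V.$$
Denote the corresponding section by $s_\xi$.

(iii) *For $w=w_\Sigma$ and $\xi\ne0$, the zero set of $s_\xi$ is finite, and it is nonempty if and only if $[\xi]\in\Sigma$.*

Indeed, suppose $s_\xi(b,y)=0$. Since $\xi\otimes\tau$ has no zero, (2.4)(b) gives $y\in\Phi$. Then $a_3(y)\ne0$, and so $v_\xi(b)=0$. Conversely, suppose $y\in\Phi$ and $v_\xi(b)=0$. The sections $u_ip_i$ are $(v_\xi,0)$, $(0,v_\xi)$ and $-(v_\xi,v_\xi)$, and they all vanish at $b$. So $s_\xi(b,y)=0$ by (2.4)(b). Thus
$$\{s_\xi=0\}=\{v_\xi=0\}\times\Phi,$$
and (iii) follows from (2.5.2) and (2.2)(a).

**(2.7)** *Contraction.* Let $\mathcal E$ be an ample bundle on a smooth connected projective variety $B$. Set
$$Y:=\operatorname{Spec}_B(\operatorname{Sym}\mathcal E),\qquad G:=\bigoplus_{j\ge0}H^0(\operatorname{Sym}^j\mathcal E),\qquad X:=\operatorname{Spec}G.$$
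The ring $G$ is the section ring of the ample bundle $\mathcal O(1)$ on $\operatorname{Proj}_B(\operatorname{Sym}\mathcal E)$. So it is normal and finitely generated. The natural map $\pi\colon Y\to X$ is proper, contracts the zero section $B$ to the vertex $0$, and is an isomorphism elsewhere; see [6, §3].

Set $V:=H^0(\mathcal E)$. Complete a basis of $V$ to a minimal system of homogeneous generators of $G$. Let $V'$ be the span of the new generators, which have degree at least 2. We obtain an embedding $X\subset\mathbf C^N$ with $(\mathbf C^N)^*=V\oplus V'$.

**Lemma.** *Assume that each nonzero section of $\mathcal E$ has only finitely many zeros, and that those with a zero form a nonempty proper closed subset $\Sigma$ of $\mathbf P(V)$. Then $F=\mathbf P(\widehat\Sigma\times V')$.*

Indeed, view a linear form $\eta=\xi+z$, with $\xi\in V$ and $z\in V'$, as a function on $Y$. If $y\notin B$, then $\eta$ vanishes on the tangent space of $X$ at $\pi(y)$ if and only if $d\eta(y)=0$. The conormal bundle of $B$ in $Y$ is $\mathcal E$, and $z$ vanishes to order at least 2 along $B$. So
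$$d\eta(b)=\xi(b)\in\mathcal E(b)\quad\text{for }b\in B.\tag{2.7.1}$$

Let $[\eta]\in F$. Then there are points $y_\nu\in Y-B$ and forms $\eta_\nu$ such that
$$\pi(y_\nu)\to0,\qquad\eta_\nu\to\eta,\qquad d\eta_\nu(y_\nu)=0.$$
Since $\pi$ is proper, we may assume that $y_\nu\to b\in B$. Then $d\eta(b)=0$, and so $\xi\in\widehat\Sigma$ by (2.7.1). (This is the usual conormal estimate for a proper map; compare [8, 5.4.4].)

Conversely, fix a nonzero $\xi_0\in\widehat\Sigma$, a zero $b_0$ of $\xi_0$, and any $z\in V'$. Set
$$\Gamma:=\{(y,\xi)\in Y\times(V-0)\mid d(\xi+z)(y)=0\}.$$
This set contains $(b_0,\xi_0)$, and it is locally defined by $\dim Y$ equations. By Krull's theorem, each of its components has dimension at least $\dim V$.

By (2.7.1), the part of $\Gamma$ lying over $B$ maps into $\widehat\Sigma$ with finite fibers. So it has dimension less than $\dim V$, and is therefore nowhere dense in $\Gamma$. Hence $(b_0,\xi_0)$ is a limit of points $(y_\nu,\xi_\nu)$ of $\Gamma$ with $y_\nu\notin B$. The hyperplanes $[\xi_\nu+z]$ are tangent to $X$ at the points $\pi(y_\nu)$, which tend to $0$. So $[\xi_0+z]\in F$.

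Since $F$ is closed and $\Sigma$ is nonempty, $F$ contains all of $\mathbf P(\widehat\Sigma\times V')$. The lemma is proved.

**(2.8)** *Proof of* (1) *in* (1.1). Apply (2.7) to $\mathcal E:=\mathcal E_{w_\Sigma}$. By (ii) and (iii) of (2.6), the conormal fiber is as asserted. The variety $X$ is smooth off $0$. It is singular at $0$, because the exceptional set $B$ has codimension at least 2 in $Y$, whereas that of a proper birational map onto a smooth variety is a divisor.

By (2.6)(i), for $i>0$,
$$H^i(Y,\mathcal O_Y)=\bigoplus_jH^i(B,\operatorname{Sym}^j\mathcal E)=0.$$
So the singularity is rational, and hence Cohen–Macaulay [10, 5.10]. Thus (1) holds.

The restriction of $\omega_Y$ to $B$ is $\omega_B\otimes\det\mathcal E$. On the curve $E_1\times\{\text{point}\}$, it has degree at least $\operatorname{rank}\mathcal E-1>0$. Since $\pi$ contracts this curve but no divisor, $X$ is not $\mathbf Q$-Gorenstein, as was stated in (1.5).

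**(2.9)** *Proof of* (2) *in* (1.1). With the same $\mathcal E$, set $W:=\operatorname{Proj}_B(\operatorname{Sym}\mathcal E)$ and $\mathcal L:=\mathcal O(1)$. Then $W$ is smooth and rational, $\mathcal L$ is ample, and $H^i(W,\mathcal L^j)=H^i(B,\operatorname{Sym}^j\mathcal E)$ for $j\ge0$. So the assertions about cohomology follow from (i) and (ii) of (2.6).

A point of $W$ is a pair $(b,[e])$ with $0\ne e\in\mathcal E(b)^*$. The divisor of $\xi$ has the equation $\langle e,s_\xi(b)\rangle=0$. Differentiate in $e$ and in $b$. The divisor is singular at $(b,[e])$ if and only if $s_\xi(b)=0$ and $e$ annihilates the image of
$$ds_\xi\colon T_bB\to\mathcal E(b).$$
Since $\operatorname{rank}\mathcal E>\dim B$, such an $e$ exists at every zero $b$. By (2.6)(iii), the divisor is therefore singular exactly when $[\xi]\in\Sigma$. Thus (2) holds.

**(2.10)** *Proof of* (3) *in* (1.1). Let $\mathcal E$ now denote the bundle on $\Omega\times B$ formed in (2.6). The base $\Omega$ is open in a vector space, so is smooth and connected.

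By (2.6)(i), the direct images on $\Omega$ of the $\operatorname{Sym}^j\mathcal E$ are locally free, and their formation commutes with base change. Their sum is an algebra of finite type, since $\mathcal E$ is relatively ample. Its spectrum $\mathcal X$ is therefore flat over $\Omega$, and the fiber over $w$ is the contraction associated to $\mathcal E_w$. The fibers over the points $w_{\Sigma_k}$ are the varieties of (2.8).

Let $\mathcal Y$ be the total space of $\mathcal E^*$. It is smooth over $\Omega$. The proper map $\pi\colon\mathcal Y\to\mathcal X$ carries $\Omega\times B$ onto the section of vertices by the first projection, and is an isomorphism elsewhere. So $\pi$ is a simultaneous resolution.

Over a small ball in $\Omega$, the bundle $\mathcal E$ is topologically a pullback from $B$. Since $\pi$ is proper and surjective, $\mathcal X$ has the quotient topology. So the resulting trivialization of $\mathcal Y$, which preserves the zero section, descends to a topological trivialization of $\mathcal X$.

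Finally, working locally on $\Omega$, embed $\mathcal X$ in $\Omega\times\mathbf C^{N'}$ by homogeneous generators of positive degree. The section becomes $\Omega\times0$. Let $\theta$ be a limit, at a point of the section, of covectors conormal to $\mathcal X$ at points off it. As in (2.7), properness yields a point $y\in\Omega\times B$ with $\theta\circ d\pi(y)=0$. The image of $d\pi(y)$ contains the tangent space of $\Omega\times0$, because $\pi$ restricts to the projection on $\Omega\times B$. So $\theta$ vanishes on that tangent space, which is Whitney's condition (a). Thus (3) holds, and the theorem is proved.
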